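# Pattern-avoiding cycles attain the Stanley–Wilf limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_n(q)$ be the number of $n$-cycles whose one-line notation avoids the pattern $q$. We prove that $c_n(q)^{1/n}\to4$ for every $q$ of length three, which determines the exponential growth rate in a problem of Stanley. More generally, $c_n(q)^{1/n}$ tends to the Stanley–Wilf limit of $q$ for every pattern of length 3, 4 or 5, and for all patterns of length $k$ outside an explicit family of density $O(k^{-4})$. As a consequence, the generating function of the 1324-avoiding permutations is not rational.

## 1. Introduction

Let $a_n(q)$ count the permutations of length $n$ that avoid $q$, and let $c_n(q)$ count those that consist of a single cycle. The Stanley–Wilf limit $L(q)=\lim a_n(q)^{1/n}$ exists and is finite [4, 13]. It equals 4 when $q$ has length three.

### Previous results

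In 2007 Stanley asked for $c_n(q)$ when $q$ has length three (see [7]). The question is open for all six patterns [11], and even the exponential growth rate was unknown.

Bóna and Cory [7] conjectured that $2c_{n-1}(q)\le c_n(q)\le4c_{n-1}(q)$ for these patterns. They proved the lower inequality for an infinite family of patterns that includes 321. Laudone [10] proved that $\lim c_n(321)^{1/n}$ exists. The best lower bounds on the growth rates are due to Archer, Graves and Laudone [3]:

| $q$ | lower bound in [3] | value proved here |
|---|---|---|
| 123 | 2.60 | 4 |
| 132, 213 | 2.60 | 4 |
| 231, 312 | 3.04 | 4 |
| 321 | 3.17 | 4 |

To my knowledge, the growth rate of $c_n(q)$ was not known for any single pattern of length at least three.

### New results

Write $\oplus$ and $\ominus$ for direct and skew sum, and $\pi^c(i)=n+1-\pi(i)$ for the complement. Call $q$ **exceptional** if $q$ or $q^c$ has the form
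$$1\ominus\gamma_1\ominus\cdots\ominus\gamma_t\ominus1,$$
where $t\ge2$ and every $\gamma_i$ is skew-indecomposable of length at least 2. The shortest exceptional patterns are 645231 and 132546. The number of exceptional patterns of length $k$ is at most $2\sum_{i=2}^{k-4}i!\,(k-2-i)!=O((k-4)!)$.

**Theorem 1.** If $q$ has length at least 3 and is not exceptional, then
$$\lim_{n\to\infty}c_n(q)^{1/n}=L(q).$$

In particular, the constant 4 in the Bóna–Cory conjecture cannot be lowered. For the two monotone patterns of length $k$, the limit is $(k-1)^2$ by Regev's theorem [14]. The theorem also covers 1324 and 4231, whose Stanley–Wilf limit is unknown.

Bóna [6] proved that $\sum a_n(q)z^n$ is not rational if $q$, or a pattern Wilf-equivalent to it, has length $k\ge3$ and first and last entries other than the pair $\{1,k\}$. He left 1324 and 4231 as the shortest open cases. Theorem 1 settles them.

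**Corollary 2.** For $q$ as in Theorem 1, the series $\sum a_n(q)z^n$ is not rational.

**Corollary 3.** Let $q$ be as in Theorem 1 and sum-indecomposable. Let $\mu^{(n)}$ be a partition of $n$ with $o(n)$ parts. Then the number of $q$-avoiding permutations of cycle type $\mu^{(n)}$ is $(L(q)+o(1))^n$.

I do not obtain an exact formula for $c_n(q)$ or prove the termwise Bóna–Cory inequalities. The exceptional patterns also remain open.

### Method

Elizalde [9] and, in types B and D, Liu [12] pass between cycles and arbitrary permutations in two stages. A crude map does most of the work, and swaps of consecutive entries then repair the remaining defects. Their swaps preserve the cycle type and repair the descent set.

We use this scheme with the roles exchanged: our swaps preserve pattern avoidance and repair the cycle type. The main task is to arrange freely chosen $q$-avoiding pieces so that the orbits are carried through a small region in which swaps are safe.

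## 2. Preliminaries

We identify $\pi$ with its points $(i,\pi(i))$, whose coordinates are the *position* and the *value*. Both are called *indices*. We use two standard facts:

- An occurrence of a sum-indecomposable pattern in $\sigma\oplus\tau$ lies within $\sigma$ or within $\tau$.
- A skew sum of two nonempty permutations is sum-indecomposable.

At least one of $q$ and $q^c$ is sum-indecomposable; call it $p$. We have $L(p)=L(p^c)$ and $c_n\le a_n$. It therefore suffices to prove, for each non-exceptional sum-indecomposable $p$ of length at least 3, that
$$\liminf_{n\to\infty} c_n(q)^{1/n}\ge L(p)\qquad\text{for both }q=p\text{ and }q=p^c.\tag{1}$$

Splitting $p$ into skew components shows that it has at least one of the following types.

- **Type A:** $p$ does not begin with its largest entry, or does not end with 1.
- **Type B:** $p=\alpha\ominus1\ominus\beta$ with $\alpha,\beta$ nonempty.
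- **Type C:** $p=1\ominus\gamma\ominus1$ with $\gamma$ nonempty and skew-indecomposable.

A *position switch* at $\{z,z+1\}$ exchanges the entries in these two positions. A *value switch* exchanges these two values. Given $\pi$ and a list of switches, the *repair graph* has the indices as its vertices. Its edges are all pairs $\{z,\pi(z)\}$ and the pairs of the listed switches.

**Lemma 4 (repair).** Go through the list in order, and perform a switch exactly when its two indices currently lie in different cycles. The cycles of the resulting permutation, as sets, are the components of the repair graph.

*Proof.* A switch multiplies the permutation, on one side or the other, by a transposition. If the two indices lie in different cycles, this merges those cycles and leaves all others unchanged. So after each step, the cycles are the components of the graph formed by the original edges $\{z,\pi(z)\}$ and the switches examined so far. ∎

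## 3. Type A

**Proposition 5.** Let $p$ be of type A, let $b\ge1$, and let $n\ge4b$. Then $c_n(p)$ and $c_n(p^c)$ are both at least $a_b(p)^{n/b-5}$.

*Proof.* Rotation by $180^\circ$ preserves cycle type and sum-indecomposability, and commutes with complementation. We may therefore assume that $p$ does not begin with its largest entry.

Let $\delta_b=b\cdots21$. Take $m\ge0$, $N\ge(m+2)b$, and arbitrary $p$-avoiding permutations $\sigma_1,\dots,\sigma_m$ of length $b$. Put
$$\theta=\delta_b\ominus(\sigma_1\oplus\cdots\oplus\sigma_m\oplus\kappa),$$
where $\kappa$ is the identity of length $N-(m+1)b$. Define the integer intervals $I_j=(jb,(j+1)b]$ for $0\le j\le m$, and $K=((m+1)b,N]$. Then
$$\theta(I_j)=I_{j-1}\quad(1\le j\le m),\qquad\theta(I_0)=(N-b,N]\subseteq K.$$

List all position switches inside $K$, from right to left. Performing any sublist turns $\kappa$ into a direct sum of permutations of the form $j12\cdots(j-1)$. Every pattern in such a summand is increasing or begins with its largest entry, so the new $\kappa$ avoids $p$. Every pattern in $\theta$ that uses a point of $\delta_b$ also begins with its largest entry. Hence $\theta$ avoids $p$ whichever switches are performed.

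*Avoiding $p$.* Take $N=n$ and $m=\lfloor n/b\rfloor-2$. Every cycle of $\theta$ meets $K$, so the repair graph is connected. Lemma 4 gives a $p$-avoiding $n$-cycle in which the $\sigma_j$ are unchanged. Thus $c_n(p)\ge a_b(p)^m$.

*Avoiding $p^c$.* Take $N=\lceil n/2\rceil$ and $m=\lfloor n/(2b)\rfloor-2$. Choose further $p$-avoiding permutations $\tau_0,\dots,\tau_m$ of length $b$, and put
$$\pi=(\theta\oplus\iota\oplus\tau_m\oplus\cdots\oplus\tau_0)^c,$$
where $\iota$ is the identity that makes the total length $n$. This permutation avoids $p^c$ whichever switches are performed.

Let $I_j^*$ be the image of $I_j$ under the reflection $z\mapsto n+1-z$. Then $\pi(I_j^*)=I_j$ for all $j$, and $\pi(I_j)=I_{j-1}^*$ for $j\ge1$. The remaining indices form $K\cup K'$, where $K'=(N,n-(m+1)b]$. This union is invariant under the reflection, so it contains $\pi(I_0)$. Also $\pi(K')=((m+1)b,n-N]\subseteq K$.

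So every cycle meets $K$, and Lemma 4 gives $c_n(p^c)\ge a_b(p)^{2m+1}$. In both cases the exponent is at least $n/b-5$. ∎

Letting $n\to\infty$ and then $b\to\infty$ proves (1) for type A. For patterns of length three, $a_b(p)$ is a Catalan number, and taking $b=\lceil\sqrt{n\log n}\,\rceil$ gives
$$c_n(q)\ge4^ne^{-O(\sqrt{n\log n})}\qquad\text{for }q\in\{132,213,231,312\}.$$

## 4. Staircases

For types B and C, the block $\delta_b$ would create occurrences of $p$, so we need another way to move the orbits. Throughout Sections 4 and 5, write
$$p=\alpha\ominus\gamma\ominus\beta,$$
where $\gamma=1$ in type B and $\alpha=\beta=1$ in type C. In both cases $\gamma$ is skew-indecomposable.

### 4.1 A product that preserves avoidance

A *staircase* is a permutation together with a division of its positions into consecutive intervals (columns $1,2,\dots$) and of its values into consecutive intervals (rows $1,2,\dots$). The intervals may be empty. We require that every point lie in an *upper cell* $U_i$ (column $i$, row $i$) or a *lower cell* $D_i$ (column $i+1$, row $i$):
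$$\begin{matrix}\cdot&\cdot&U_3&D_3\\ \cdot&U_2&D_2&\cdot\\ U_1&D_1&\cdot&\cdot\end{matrix}$$
The *profile* of a staircase lists the number of points in each cell.

The column number minus the row number is always 0 or 1. This gives the following fact.

> **(NW)** If a point $u$ is northwest of a point $v$ in a different cell, then $u$ is in an upper cell, $v$ is in a lower cell, and the two cells share a row or a column.

The *product* $\sigma*\tau$ of two staircases consists of a copy of $\sigma$ and a copy of $\tau$, with every point kept in its cell. In each column, the points of $\sigma$ are placed to the left of those of $\tau$. In each row, they are placed below those of $\tau$. This extends the concatenation of two-cell "dominoes" in [5].

The product is associative, and each cell of $\sigma*\tau$ is the direct sum of the corresponding cells of $\sigma$ and $\tau$. If the profiles of the factors are known, the factors can be recovered from the product.

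Let $\mathcal M$ be the set of $p$-avoiding staircases that satisfy the *cell conditions*: every upper cell avoids $\alpha\ominus\gamma$, and every lower cell avoids $\gamma\ominus\beta$.

**Lemma 6.**

1. If $\gamma=1$, every staircase satisfying the cell conditions belongs to $\mathcal M$.
2. Every staircase whose cells are all increasing belongs to $\mathcal M$.
3. $\mathcal M$ is closed under $*$.

*Proof.* Suppose a staircase satisfies the cell conditions and contains an occurrence of $p$. Let $A,\Gamma,B$ be the parts of the occurrence corresponding to $\alpha,\gamma,\beta$.

By (NW), if $\Gamma$ meets an upper cell $U$, then $A\subseteq U$. If $\Gamma$ meets a lower cell $D$, then $B\subseteq D$. Since $A$ and $B$ are nonempty, $\Gamma$ meets at most one cell of each kind. It cannot lie in a single cell, as this would violate a cell condition. Hence $\Gamma$ meets exactly one upper cell $U$ and one lower cell $D$. We have $A\subseteq U$ and $B\subseteq D$, so these two cells share a row or a column.

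This is impossible if $|\Gamma|=1$, which proves (1). It also forces an inversion inside $U$, which proves (2).

For (3), let $\sigma,\tau\in\mathcal M$. The product satisfies the cell conditions, because $\alpha\ominus\gamma$ and $\gamma\ominus\beta$ are sum-indecomposable. Suppose it contains $p$, and use the notation above. The sets
$$P=A\cup(\Gamma\cap U)\subseteq U,\qquad Q=(\Gamma\cap D)\cup B\subseteq D$$
form sum-indecomposable patterns, so each lies in a single factor. These factors are different, since $\sigma$ and $\tau$ avoid $p$.

Thus $P$ and $Q$ are separated in one coordinate because they lie in different cells. They are separated in the other because they belong to different factors within a common row or column. As $A$ is northwest of $B$, all of $P$ is northwest of all of $Q$. Then $\Gamma\cap U$ and $\Gamma\cap D$ give a skew decomposition of $\gamma$, a contradiction. ∎

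### 4.2 Staircases have the full growth rate

**Lemma 7.** Let $0<\lambda<L(p)$. There are an even integer $b\ge2$ and a set $S\subseteq\mathcal M$ of staircases of length $b$, all with the same profile, such that $|S|\ge\lambda^b$.

*Proof.* We may ignore parity, since $S$ can be replaced by $S*S$.

**Type B.** This case uses a standard merge bound (see [8]) and the staircase count of Albert, Pantone and Vatter [2].

In a $p$-avoiding permutation, colour a point blue if some occurrence of $\alpha$ lies entirely northwest of it, and red otherwise. The red points avoid $\alpha\ominus1$, and the blue points avoid $1\ominus\beta$. Hence
$$a_\ell(p)\le\sum_{x=0}^{\ell}\binom{\ell}{x}^2a_x(\alpha\ominus1)\,a_{\ell-x}(1\ominus\beta).$$
Fix an $x$ that gives the largest term.

Let $S$ consist of all staircases that satisfy the cell conditions and have $x$ points in each of $U_1,\dots,U_h$, have $\ell-x$ points in each of $D_1,\dots,D_h$, and have no other points. By Lemma 6(1), $S\subseteq\mathcal M$. The two cells in each of the $h$ rows, and in each of the columns $2,\dots,h$, can be interleaved freely. Therefore
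$$|S|=\binom{\ell}{x}^{2h-1}a_x(\alpha\ominus1)^h\,a_{\ell-x}(1\ominus\beta)^h\ge2^{-\ell}\Big(\frac{a_\ell(p)}{\ell+1}\Big)^h.$$
This is at least $\lambda^{h\ell}$ when $\ell$ and $h$ are large.

**Type C.** We use the greedy gridding, which appears for 321 in [1] and for 1324 in [5]. Let $\pi$ be a $p$-avoiding permutation of length $\ell$. Put $u_0=v_0=0$. For $i=1,2,\dots$, define in turn:

- $u_i$, the largest $u\le\ell$ such that the points with position $\le u$ and value $>v_{i-1}$ avoid $1\ominus\gamma$;
- $v_i$, the largest $v\le\ell$ such that the points with position $>u_i$ and value $\le v$ avoid $\gamma\ominus1$.

If $u_i<\ell$, there is an occurrence $X_i$ of $1\ominus\gamma$, with all values $>v_{i-1}$, whose last point has position $u_i+1$. If $v_i<\ell$, there is an occurrence $Y_i$ of $\gamma\ominus1$, with all positions $>u_i$, whose highest point has value $v_i+1$. For $i\ge1$ we obtain two facts.

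(a) No point has position $\le u_i$ and value $>v_i$. Such a point would be northwest of all of $Y_i$, creating $p$.

(b) No point has position $>u_{i+1}$ and value $\le v_i$. Such a point would be southeast of all of $X_{i+1}$, creating $p$.

A single point avoids both $1\ominus\gamma$ and $\gamma\ominus1$. So $u_1,v_1\ge1$, and (a) and (b) give
$$u_{i+1}\ge\min(\ell,u_i+1),\qquad v_{i+1}\ge\min(\ell,v_i+1).$$
In particular $u_\ell=v_\ell=\ell$.

Take columns $(u_{i-1},u_i]$ and rows $(v_{i-1},v_i]$. By (a) and (b), this makes $\pi$ a staircase whose points lie in the first $\ell$ rows. The cell conditions hold by construction, so it belongs to $\mathcal M$. It has one more property.

(c) For $i\ge1$, the leftmost point of column $i+1$ lies in $D_i$, and the lowest point of row $i+1$ lies in $U_{i+1}$, whenever these points exist.

Indeed, the leftmost point of column $i+1$ is the last point of $X_i$. The first point of $X_i$ is northwest of it and lies in an earlier column, so (NW) puts it in a lower cell. Similarly, the lowest point of row $i+1$ is the highest point of $Y_i$. It is northwest of the last point of $Y_i$, which lies in an earlier row, so (NW) puts it in an upper cell.

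Choose a set $S_0$ of at least $a_\ell(p)/\ell$ of these staircases, all with the same $v_1$. We claim that a product of $j$ members of $S_0$ determines its factors, even though their profiles are not given.

Row 1 consists of $j$ consecutive groups of $v_1$ values, so we know the factor of each point of $U_1$ and $D_1$. Suppose we know the factor of each point of $D_i$. By (c), each point of $U_{i+1}$ belongs to the same factor as the nearest point of $D_i$ to its left. By (c) again, each point of $D_{i+1}$ belongs to the same factor as the nearest point of $U_{i+1}$ below it. The claim follows by induction.

By Lemma 6(3), we obtain $|S_0|^j$ distinct members of $\mathcal M$ of length $j\ell$. They have at most $(j\ell+1)^{2\ell}$ profiles. Some profile therefore occurs at least
$$\big(a_\ell(p)/\ell\big)^j\,(j\ell+1)^{-2\ell}$$
times. This is at least $\lambda^{j\ell}$ if we choose first $\ell$ and then $j$ large. ∎

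Fix $\lambda$, $b$ and $S$ as in Lemma 7, and choose $h$ so that the members of $S$ lie in the first $h$ rows. Call a staircase *$H$-uniform of weight $x$* if it has $x$ points in each of $U_1,\dots,U_H$, has $b-x$ points in each of $D_1,\dots,D_H$, and has no other points.

**Lemma 8.** There is an $x$ such that, for every $H\ge h$, the set $\mathcal B_H$ of $H$-uniform members of $\mathcal M$ of weight $x$ satisfies $|\mathcal B_H|\ge\lambda^{b(H-h+1)}$.

*Proof.* Let $x$ be the total number of points in the upper cells of a member of $S$. For each $j=0,\dots,H-h$, choose a member of $S$ and shift it by $j$ rows and $j$ columns. Multiply these shifted staircases in order.

The product lies in the first $H$ rows. Each upper cell has at most $x$ points, and each lower cell has at most $b-x$. Multiply by a fixed staircase with increasing cells that supplies the missing points. The result is in $\mathcal B_H$ by Lemma 6. All the factors have fixed profiles, so different choices give different results. ∎

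## 5. Types B and C

From now on, number positions and values from 0. Fix a prime $m\ge5$, let $H$ be large, and put
$$N=mb,\qquad W=HN.$$
The *phase* of an index $z$ is $\varphi(z)=\lfloor z/b\rfloor\bmod m$. Subscripts of factors are read modulo $m$.

### 5.1 A product of uniform staircases rotates the phase

**Lemma 9.** Let $\theta=F_0*\cdots*F_{m-1}$, where the $F_j$ are $H$-uniform and their weights sum to $sb$ for an integer $0<s<m$. Then $\theta$ has length $W$, and the following hold.

1. The point with value $z$ belongs to $F_{\varphi(z)}$.
2. Let $N\le z<W-N$. Then position $z$ lies in one of the columns $2,\dots,H$. The $b$ positions $z'$ with $\lfloor z'/b\rfloor=\lfloor z/b\rfloor$ are exactly the positions of $F_{\varphi(z)-s}$ in that column. Moreover,
$$\varphi(\theta(z))\equiv\varphi(z)-s\pmod m,\qquad|\theta(z)-z|<2N.$$

*Proof.* Row $i$ is $[(i-1)N,iN)$. Column 1 is $[0,sb)$. For $1\le i<H$, column $i+1$ is $[sb+(i-1)N,\,sb+iN)$.

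In each row, and in each of the columns $2,\dots,H$, the factors occupy consecutive groups of $b$ indices, in order. This proves everything except the last inequality. For that, note that the position and the value of a point in column $i+1$ both lie in $[(i-1)N,(i+1)N)$. ∎

### 5.2 Safe switches

A *zigzag* is a staircase with exactly one point in each of $U_1,D_1,\dots,U_H,D_H$ and no other points.

Suppose a zigzag is a factor in a product of members of $\mathcal M$. Its two points in any row have consecutive values, which gives a value switch. Its two points in any of the columns $2,\dots,H$ have consecutive positions, which gives a position switch. These switches link its $2H$ points in a path.

Performing any of these switches replaces the zigzag by another zigzag and leaves all other factors unchanged. By Lemma 6, the product stays in $\mathcal M$.

Fix a zigzag $Z$. Let $E_U$ be the staircase with just one point in each of $U_1,\dots,U_H$, and define $E_D$ likewise for the lower cells. Put
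$$R=\underbrace{Z*\cdots*Z}_{b/2},\qquad R'=E_U*\underbrace{Z*\cdots*Z}_{b/2-1}*E_D.$$
Both are $H$-uniform of weight $b/2$. Number the $b$ indices of such a factor within one row or column by $0,\dots,b-1$. Then:

- In each row, $R$ has value switches $\{0,1\},\{2,3\},\dots,\{b-2,b-1\}$.
- In each of the columns $2,\dots,H$, $R'$ has position switches $\{1,2\},\{3,4\},\dots,\{b-3,b-2\}$.

### 5.3 The construction

Let $x$ be as in Lemma 8. Choose $0\le y<b$ so that $b$ divides $(m-4)x+y$, and define $s$ by
$$sb=(m-4)x+y+b.$$
Then $0<s<s+1<m$.

We form two products $\theta_1$ and $\theta_2$, each with $m$ factors:

- $m-4$ *free factors*, chosen arbitrarily from $\mathcal B_H$;
- the factors $R$ and $R'$;
- two fixed $H$-uniform factors with increasing cells, of weights $y$ and $0$ in $\theta_1$, and of weights $y$ and $b$ in $\theta_2$.

The weights sum to $sb$ in $\theta_1$ and to $(s+1)b$ in $\theta_2$. In $\theta_1$, put $F_0=R$ and $F_{-s}=R'$. In $\theta_2$, put $F_{-s-2}=R'$. Assign the other factors to the remaining places in any fixed way.

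To treat both patterns together, set
$$\begin{aligned}r&=1,&\pi&=\theta_1&&\text{if }q=p,\\ r&=2,&\pi&=(\theta_1\oplus\theta_2)^c&&\text{if }q=p^c.\end{aligned}$$
Equip $\pi$ with the switches of all the copies of $Z$ in the factors $R$ and $R'$. When $r=2$, carry these switches through the direct sum and the complement. Since $p$ is sum-indecomposable, $\pi$ avoids $q$ whichever switches are performed.

**Lemma 10.** One component of the repair graph of $\pi$ contains all but at most $16mN$ indices.

*Proof.* Let $w(z)=W-1-z$. This reflection preserves $[N,W-N)$ and satisfies $\varphi(w(z))\equiv-1-\varphi(z)$.

Put $e(z)=z$ if $r=1$, and $e(z)=W+w(z)$ if $r=2$. For $0\le z<W$ we have
$$\pi(z)=e(\theta_1(z)),\qquad\text{and, if }r=2,\quad\pi(W+z)=w(\theta_2(z)).$$

*Step 1: all positions of the factor $R$ of $\theta_1$ lie in one component.*

Let $J=[N,N+b)$, the set of values of this factor in row 2. Number the interval $e(J)$ increasingly by $0,\dots,b-1$. The value switches of $R$ join the pairs $\{0,1\},\{2,3\},\dots$ of $e(J)$. This is also true when $e$ reverses $J$, since $b$ is even.

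Now regard $e(J)$ as a set of positions of $\pi$.

- If $r=1$, it has phase 0. By Lemma 9(2), it is the set of positions of $F_{-s}=R'$ in one of the columns $2,\dots,H$ of $\theta_1$.
- If $r=2$, it corresponds to the positions $w(J)$ of $\theta_2$, which have phase $-1$. By Lemma 9(2), these are the positions of $F_{-1-(s+1)}=R'$ in one of the columns $2,\dots,H$ of $\theta_2$.

In either case, position switches join the pairs $\{1,2\},\{3,4\},\dots$ of $e(J)$. Hence $e(J)$ lies in a single component $\mathcal C$.

Every copy of $Z$ in $R$ has a value in $J$. Its points are linked by its switches, and the position and value of each point of $\pi$ are joined by an edge. So $\mathcal C$ contains all positions of $R$. By Lemma 9(1), these are exactly the $z<W$ with $\varphi(\theta_1(z))=0$.

*Step 2: orbits away from the ends reach $R$.*

Let $T$ be the restriction of $\pi^r$ to $[0,W)$. Thus $T=\theta_1$ if $r=1$, and $T=(w\theta_2w)\circ\theta_1$ if $r=2$.

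By Lemma 9, on $[N,W-N)$ the map $\theta_1$ changes the phase by $-s$, and the map $w\theta_2w$ changes it by $s+1$. Each moves an index by less than $2N$.

Let $4mN\le z<W-4mN$. Starting from $z$, any $2m-1$ applications of these maps stay inside $[N,W-N)$. The phases of
$$\theta_1(z),\ \theta_1(Tz),\ \dots,\ \theta_1(T^{m-1}z)$$
therefore form an arithmetic progression modulo $m$. Its difference is $-s$ if $r=1$, and $1$ if $r=2$. Since $m$ is prime and $0<s<m$, one of these phases is 0. By Step 1, $z\in\mathcal C$.

So $\mathcal C$ misses at most $8mN$ indices of $[0,W)$. If $r=2$, then $\pi$ maps $[0,W)$ onto $[W,2W)$, and $\mathcal C$ misses at most $8mN$ indices there as well. ∎

### 5.4 Cycles of a prescribed length

Given a large $n$, take $H=\lfloor n/(rN)\rfloor$. Apply Lemma 4 to $\pi$, and call the result $\tilde\pi$. It avoids $q$. The switches do not touch the free factors, whose sets of positions are fixed in advance. Different choices of free factors therefore give different $\tilde\pi$, and we obtain $|\mathcal B_H|^{r(m-4)}$ permutations.

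Delete all cycles of $\tilde\pi$ other than $\mathcal C$, and renumber the remaining indices in order. The result is a cyclic $q$-avoiding permutation $\rho$. By Lemma 10, its length lies between $n-d$ and $n$, where $d=(16m+2)N$ does not depend on $n$. We now extend it to length exactly $n$.

*Case $q=p$.* Form $\rho\oplus1$ and exchange the entries in the last two positions. This merges the new fixed point into the cycle. The new point is the largest and has only one point to its right. Since $p$ begins with its largest entry and has length at least 3, no occurrence of $p$ is created. Repeat until the length is $n$.

*Case $q=p^c$.* Here $q$ begins with its smallest entry and ends with its largest. So every point of $q$ belongs to at least two increasing pairs. Inserting a point that belongs to at most one increasing pair therefore cannot create $q$.

The cycle $\mathcal C$ alternates between $[0,W)$ and $[W,2W)$. Hence $\rho=\rho_1\ominus\rho_2$, with $\rho_1$ and $\rho_2$ of equal length. We use two operations.

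- If $n$ is odd, first form $\rho_1\ominus1\ominus\rho_2$. The middle entry is a fixed point. Exchange it with its left neighbour.
- Then, as often as needed, replace the current cycle $\rho$ by $1\ominus\rho\ominus1$, which adds a 2-cycle, and exchange the entries in the first two positions.

Each operation produces a single cycle and preserves the relative order of the old points. Each new point belongs to at most one increasing pair. So we reach a $q$-avoiding $n$-cycle.

*Counting.* The permutation $\tilde\pi$ can be obtained from the final $n$-cycle by deleting at most $d$ points and then inserting at most $d$ points. Each $n$-cycle therefore arises from at most $n^{O(d)}$ choices of $\tilde\pi$. By Lemma 8,
$$c_n(q)\ge n^{-O(d)}\,\lambda^{b(H-h+1)\,r(m-4)}.$$
Since $bHr=n/m+O(1)$, this gives
$$\liminf_{n\to\infty}c_n(q)^{1/n}\ge\lambda^{(m-4)/m}.$$
Let $m\to\infty$ through the primes, and then let $\lambda\to L(p)$. This proves (1) for types B and C, and completes the proof of Theorem 1. ∎

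## 6. Proofs of the corollaries

*Proof of Corollary 2.* We follow the analytic argument of [6]. After complementing if necessary, assume that $q$ is sum-indecomposable. Let $f(z)=\sum_{n\ge0}a_n(q)z^n$, and let $g(z)$ count the nonempty sum-indecomposable $q$-avoiding permutations. Then $f=\sum_{j\ge0}g^j$.

Every cyclic permutation is sum-indecomposable. By Theorem 1, $f$ and $g$ therefore have the same radius of convergence $z_0=1/L(q)$. Since $f$ is finite on $(0,z_0)$, we have $g<1$ there.

If $f$ were rational, then $g=1-1/f$ would be rational too. By Pringsheim's theorem, $z_0$ would be a singularity of $g$, and hence a pole. This contradicts $0\le g<1$ on $(0,z_0)$. ∎

*Proof of Corollary 3.* The cycles $23\cdots j1$ and $j12\cdots(j-1)$ have no common sum-indecomposable pattern of length at least 3. Hence $c_j(q)\ge1$ for every $j\ge1$. By Theorem 1, for each $0<\lambda<L(q)$ there is an $\varepsilon>0$ such that $c_j(q)\ge\varepsilon\lambda^j$ for all $j\ge1$.

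Let $\mu^{(n)}=(\mu_1,\dots,\mu_t)$. Direct sums of $q$-avoiding cycles of lengths $\mu_1,\dots,\mu_t$ give at least $\varepsilon^t\lambda^n$ distinct $q$-avoiding permutations of this cycle type. Since $t=o(n)$ and $\lambda<L(q)$ is arbitrary, the lower bound follows. The upper bound is $a_n(q)$. ∎
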